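\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\Nn{\mathcal N}
\def\Rr{\mathcal R}
\def\Ss{\mathcal S}
\def\Cap{\operatorname{Cap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Homogenization in arbitrary media with arbitrary perforations\\ at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study integral functionals of growth $d$ on vector-valued functions in $\R^d$, with no periodicity, continuity in $x$, homogeneity or convexity. We prove that the heterogeneous capacity of any compact set of small capacity is asymptotically equal to the energy of a nonlinear network on a tree of cubes. The medium enters only through the capacities of annuli, and the set only through the list of the cubes it meets.

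With the same method we compute the $\Gamma$-limit of Dirichlet problems in which both the energies and the domains vary arbitrarily. The strange term is given by a series--parallel recursion, and its density is always convex. As an application we treat scalar stationary ergodic media with arbitrary deterministic holes.
\end{abstract}

\textbf{\qquad AMS Class:} 49J45, 35B27, 31C45, 31C20.

\section{Introduction}

Let $\Omega\subset\R^d$ be open and bounded, with $d\ge2$. Dirichlet problems in domains with many small holes are governed by the energy needed to bring a function from a value $z\in\R^m$ to the value $0$ on a compact set $K\subset\Omega$. This is the \emph{heterogeneous capacity}
\begin{equation}\label{cap}
\Cap_f(K,\Omega;z):=\inf\Bigl\{\int_\Omega f(x,\nabla u)\,dx:\ u-z\in W^{1,d}_0(\Omega;\R^m),\ u=0\text{ q.e. on }K\Bigr\}.
\end{equation}
At the critical exponent $d$ the energy is spread over many length scales, and the medium may look different at each of them.

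We fix positive constants $\alpha,\beta,\beta'$ and denote by $\mathcal F$ the class of Borel functions $f:\R^d\times\R^{m\times d}\to[0,+\infty)$ such that, for all $x,\xi,\zeta$,

\smallbreak
(P1) (growth) $\alpha|\xi|^d\le f(x,\xi)\le\beta|\xi|^d$;

\smallbreak
(P2) (local Lipschitz condition) $|f(x,\xi)-f(x,\zeta)|\le\beta'(|\xi|+|\zeta|)^{d-1}|\xi-\zeta|$.

\smallbreak\noindent
For quasiconvex integrands (P2) follows from (P1), with a suitable $\beta'$. We put $q:=1/(d-1)$ and $d':=d/(d-1)$.

Brusca \cite{Bru}, after the planar quadratic case \cite{BB}, computed \eqref{cap} for $m=1$, a ball of radius $\e$, and an integrand $f(x/\delta,\xi)$ that is periodic, positively $d$-homogeneous and continuous at the centre of the ball. If $|\log\delta|/|\log\e|\to\lambda\in[0,1]$ and $z=1$, the capacity is asymptotic to $C(\lambda)|\log\e|^{1-d}$, where
\begin{equation}\label{brusca}
C(\lambda)=\bigl[\lambda C_{\rm hom}^{-q}+(1-\lambda)\Phi^{-q}\bigr]^{1-d}.
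\end{equation}
Here $C_{\rm hom}$ and $\Phi$ are the capacity constants of the homogenized and of the frozen integrand. He also identified $C(\lambda)$ as the coefficient of the strange term for a lattice of balls commensurate with the medium. A related formula for vortices is in \cite{ABCDP}. Formula \eqref{brusca} is the law of two resistors in series. We show that every medium and every perforation obey a law of this kind.

\medbreak
Fix an integer $b\ge9$, a length $r>0$ and a shift $y\in[0,1)^d$. The cubes of \emph{generation} $n\ge0$ are
\[
ry+rb^{-n}\bigl(i+[0,1)^d\bigr),\qquad i\in\mathbb Z^d.
\]
Those of generation $0$ are the \emph{roots}, always denoted by $P$. We write $\ell(Q)$, $x_Q$ and $Q^+$ for the side, the centre and the parent of $Q$, and $tQ$ for the open concentric cube of side $t\ell(Q)$. The edge joining $Q$ to $Q^+$ is given the energy
\[
\varphi_Q(z):=\Cap_f(\overline{3Q},bQ;z),
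\]
which does not depend on the holes. Let now $K$ be closed. For $R$ of generation $n$, put $\Psi^n_R(z):=+\infty$ if $R$ meets $K$ and $z\ne0$, and $\Psi_R^n(z):=0$ otherwise. For the earlier generations define
\begin{equation}\label{rec}
\Psi^n_R(z):=\sum_{Q:\,Q^+=R}\ \min_{\zeta\in\R^m}\bigl\{\varphi_Q(\zeta)+\Psi_Q^n(z-\zeta)\bigr\},
\qquad\text{and}\qquad \Psi_R:=\lim_{n\to\infty}\Psi^n_R .
\end{equation}
The minimum is a connection in series, and the sum is a connection in parallel.

Our first result (Theorem \ref{thmcap}) states that, for $r=1$,
\[
\int_{[0,1)^d}\Bigl|\Cap_f(K,\Omega;z)-\sum_P\Psi_P(z)\Bigr|\,dy=o\bigl(\Cap(K,\Omega)\bigr)|z|^d
\]
as first the usual $d$-capacity $\Cap(K,\Omega)$ tends to $0$ and then $b\to\infty$. The estimate is uniform in $f\in\mathcal F$ and in the sets $K$ that stay away from $\partial\Omega$. The shift is needed because a fixed grid may separate two holes that are very close.

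As an example, let $m=1$ and $f(x,t\xi)=|t|^df(x,\xi)$. Then $\varphi_Q(z)=\varrho_Q^{1-d}|z|^d$ and $\Psi_Q(z)=\Rr_Q^{1-d}|z|^d$ for suitable \emph{resistances}, and \eqref{rec} becomes
\begin{equation}\label{recscalar}
\Rr_R^{1-d}=\sum_{Q:\,Q^+=R}(\varrho_Q+\Rr_Q)^{1-d}.
\end{equation}
For a ball the tree is essentially a chain, which explains \eqref{brusca}.

Euclidean and tree capacities are known to be comparable \emph{up to multiplicative constants}, by the inequality of Hedberg and Wolff \cite{HW}; see \cite{BP} and \cite{ARSW}, where the scalar recursion also appears. Such estimates cannot distinguish two media in $\mathcal F$. Our main tool for an asymptotic equality is Lemma \ref{good}. It says that the scales at which a measure does not look like an isolated point give a negligible contribution, and that the annuli at the remaining scales are almost disjoint. Random grids with good and bad cubes are borrowed from harmonic analysis \cite{NTV}. Boundary values are adjusted by De Giorgi's averaging method, as in \cite{AB,Bru}.

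\bigbreak
Our second and main result (Theorem \ref{thmgamma}) concerns perforated domains. Let $f_k\in\mathcal F$ and let $\Omega_k\subset\Omega$ be \emph{any} open sets. Up to subsequences, the functionals $\int f_k(x,\nabla u)\,dx$ on $W^{1,d}_0(\Omega_k;\R^m)$ $\Gamma$-converge to
\[
\int_\Omega f_0(x,\nabla u)\,dx+\int_\Omega\varphi(x,u)\,d\mu ,
\]
where the first term is the limit without holes. We prove that $\varphi(x,\cdot)$ is convex, and that
\[
\int_\Omega\varphi(x,u)\,d\mu=\lim_{b\to\infty}\,\lim_{r\to0}\,\lim_{k\to\infty}\int_{[0,1)^d}\sum_P\Psi^k_P(u_P)\,dy .
\]
Here $u_P$ is the mean of $u$ on $P$, and $\Psi^k_P$ is given by \eqref{rec} with $f=f_k$ and $K=\R^d\setminus\Omega_k$. Nothing is assumed on the shape, size or separation of the holes, and $\mu$ may be singular or infinite.

The study of strange terms goes back to \cite{MK,CM} and has followed two lines. Explicit formulas have been found when most of the holes are well separated: periodic holes \cite{AB,Sig,BF}, holes along a sphere \cite{GP}, random holes at subcritical exponents \cite{GHV,SZZ}, and periodic holes in periodic media \cite{AB2,Bru}. For arbitrary domains there are compactness theorems for convex energies and monotone operators \cite{DMD,DMM,CDG}, also when the operators vary \cite{CJCD,DMM2}. These describe the strange term through auxiliary problems set in the perforated domains themselves. Theorem \ref{thmgamma} joins the two lines at the critical exponent, and covers non-convex vectorial energies.

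Convexity of the strange term was discovered by Brusca and Fusco \cite{BF} for periodic holes in a homogeneous medium. Remark \ref{converse} shows that, in a heterogeneous medium, any convex density with the right growth can occur, whatever the bulk energy. In Section \ref{secrandom} we extend \eqref{brusca} to stationary ergodic media with arbitrary holes.

\subsection{Preliminaries}

The letter $C$ denotes constants depending only on $d,m,\alpha,\beta,\beta'$ and $\Omega$, while $C_b$ may also depend on $b$. An \emph{$r$-cube} is any translate of $[0,r)^d$. Integrals in $y$ are over $[0,1)^d$. Sobolev functions are taken quasicontinuous and are extended by their constant boundary values. We write $M$ for the maximal operator over cubes, $E_f(u,A):=\int_Af(x,\nabla u)\,dx$ and $E_f(u):=E_f(u,\R^d)$. The class $\mathcal F$ is invariant under the changes of variables $x\mapsto x_0+tx$ and $u\mapsto tu$. Young's inequality gives
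\begin{equation}\label{young}
f(x,\xi+\zeta)\le(1+\eta)f(x,\xi)+C\eta^{1-d}|\zeta|^d\qquad(0<\eta\le1).
\end{equation}

A \emph{family} $g=(g_Q)$ assigns a vector of $\R^m$ to each cube of positive generation, with finitely many nonzero terms. We put
\[
\E(g):=\sum_Q\varphi_Q(g_Q),\qquad Ig(x):=\sum_{Q\ni x}g_Q .
\]
By induction on $n$ in \eqref{rec},
\[
\Psi_R(z)=\inf\{\E(g):\ g\text{ is supported on the cubes }Q\subsetneq R,\ Ig=z\text{ on }K\cap R\}.
\]
All these infima may be taken over countable sets, so they are Borel functions of $y$.

We call $m=1$, $f=|\xi|^d$ the \emph{model case}. In this case we write $c_b:=\varphi_Q(1)$, which is comparable to $(\log b)^{1-d}$, and $\kappa_R:=\Psi_R(1)\le b^dc_b$. Using scalar competitors multiplied by a vector, and projections on $z$, we get
\begin{equation}\label{bounds}
\alpha\kappa_R|z|^d\le\Psi_R(z)\le\beta\kappa_R|z|^d,\qquad
\Psi_R(z+z')\le(1+\eta)\Psi_R(z)+C\eta^{1-d}\kappa_R|z'|^d .
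\end{equation}
The same inequalities hold with $\varphi_Q,c_b$ in place of $\Psi_R,\kappa_R$.

We use two averaging arguments. If $0\le h\in L^d(D)$, $t_0>0$ and $N\in\mathbb N$, then summation over $t=2^it_0$ gives $t\in[t_0,2^Nt_0]$ with
\begin{equation}\label{pig1}
t^d\,|D\cap\{h>t\}|\le\frac2N\int_Dh^d\,dx .
\end{equation}
Next, let $\chi(t):=\min\{1,(t-1)_+\}$, $L_s(z):=\chi(|z|/s)z$ and $T_s(z):=z-L_s(z)$. These maps are $3$-Lipschitz; $L_s$ removes small values and $T_s$ removes large ones. Given $v$, $s_0$ and $N$, there is $s\in[s_0,2^Ns_0]$ with
\begin{equation}\label{pig2}
\int_{\{s<|v|<2s\}}|\nabla v|^d\,dx\le\frac1N\int|\nabla v|^d\,dx .
\end{equation}

Finally, we recall three known results.

\smallbreak
(A) \emph{Lipschitz truncation} \cite{AF,DMS}. Let $A$ be a bounded Lipschitz domain, $w\in W^{1,d}_0(A;\R^m)$ and $t>0$. There is $w_t\in W^{1,\infty}_0(A;\R^m)$ with $|\nabla w_t|\le C_At$ and $w_t=w$ a.e.\ on $\{M|\nabla w|\le t\}$.

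\smallbreak
(B) \emph{Decomposition lemma} (\cite{FMP}, followed by a cut-off near $\partial\Omega$). Let $u_j\rightharpoonup u$ in $W^{1,d}_0(\Omega;\R^m)$. Along a subsequence there are $e_j\rightharpoonup u$ in the same space, with $|\nabla e_j|^d$ equi-integrable and $|\{e_j\ne u_j\}|\to0$.

\smallbreak
(C) \emph{Compactness in the model case} \cite{DMD,DMM}. Let $\Omega_k\subset\Omega$ be open. There is a Borel measure $\mu$ on $\Omega$, possibly infinite and vanishing on sets of zero $d$-capacity, with the following property. Along a subsequence, the functionals $\int|\nabla v|^d\,dx$ on $W^{1,d}_0(\Omega_k)$ $\Gamma$-converge in $L^d(\Omega)$ to $\int|\nabla v|^d\,dx+\int|v|^d\,d\mu$ on $W^{1,d}_0(\Omega)$.

\section{Asymptotic analysis of capacities}

\begin{theorem}\label{thmcap}
Let $K_0\subset\Omega$ be compact and let $r=1$. For every $\eta>0$ there is $b_0$, and for every $b\ge b_0$ there is $\theta>0$, such that
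\[
\int\Bigl|\Cap_f(K,\Omega;z)-\sum_P\Psi_P(z)\Bigr|\,dy\le\eta\Cap(K,\Omega)|z|^d
\]
for all $f\in\mathcal F$, all $z\in\R^m$ and all compact $K\subset K_0$ with $\Cap(K,\Omega)\le\theta$.
\end{theorem}

We prove the two bounds for general $r$, in a form that can be used again in Section \ref{secgamma}. Both rely on a selection of cubes.

Let $\nu$ be a finite measure on $\R^d$ and let $J\ge4$ be an integer. For $Q$ of generation $n\ge J$ put
\[
\nu^*(Q):=\max_{0\le j\le n-J}2^{-j}\nu(b^{J+j}Q).
\]
We call $Q$ \emph{good} if $n\ge J$ and $\nu(Q)>\frac12\nu^*(Q)$. All other cubes of positive generation are \emph{bad}. Let $A_Q:=bQ\setminus\overline{3Q}$. For good $Q$, let $D_Q$ be obtained from $A_Q$ by removing the sets $bQ'$ with $Q'$ good and of later generation. Put
\[
\Sigma:=\bigcup_{Q\text{ good}}bQ,\qquad \Delta:=\sum_{Q\text{ bad}}\nu(Q)\,\nu(Q^+)^q .
\]

\begin{lemma}\label{good}
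{\rm(i)} If $Q\ne Q'$ are good and of the same generation, then $bQ\cap bQ'=\emptyset$. The sets $D_Q$ are pairwise disjoint, and $|A_Q\setminus D_Q|\le C2^{-J}|bQ|$.

{\rm(ii)} $|\Sigma\cap S|\le C2^{-J}|S|$ for every $r$-cube $S$.

{\rm(iii)} If $\nu(S)\le\theta$ for every $r$-cube $S$, then $\int\Delta\,dy\le CJ\theta^q\nu(\R^d)$.
\end{lemma}

\begin{proof}
(i) Let $Q\neq Q'$ be good, of generations $n$ and $n+j$ with $j\ge0$, and suppose that $bQ\cap bQ'\ne\emptyset$. Then $Q'\subset b^2Q$ and $Q\subset b^{j+2}Q'$.

Suppose $j\le J-2$. If $Q$ and $Q'$ were disjoint, each would carry more than half of $\nu(Q\cup Q')$. Hence $Q'\subsetneq Q$, so that $j\ge1$ and $bQ'\subset3Q$. This proves the first assertion, and the second follows from the definition of $D_Q$.

For any $j$ we have $\nu(Q')>2^{-j-1}\nu(Q)$, while $\nu(b^2Q)<2\nu(Q)$. So there are at most $2^{j+2}$ such cubes $Q'$, and
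\[
|A_Q\setminus D_Q|\le\sum_{j\ge J-1}2^{j+2}b^{-jd}|bQ|\le C2^{-J}|bQ| .
\]

(ii) Consider the good cubes $Q$ of generation $n$ such that $bQ$ meets a given cube of side $r/4$. For any one of them, $b^nQ$ contains them all. Each therefore carries more than the fraction $2^{J-n-1}$ of their total mass, and there are at most $2^{n-J+1}$ of them. Now sum $2^{n-J+1}(rb^{1-n})^d$ over $n\ge J$.

(iii) Let $Q_n(x)$ be the cube of generation $n$ containing $x$. If $Q$ is bad and of generation at least $J$, then $\nu(Q^+)^q\le\nu^*(Q)^q\le C(\nu^*(Q)^q-\nu(Q)^q)$. Hence
\[
\Delta\le J\theta^q\nu(\R^d)+C\int\sum_{n\ge J}\bigl(\nu^*(Q_n(x))^q-\nu(Q_n(x))^q\bigr)\,d\nu(x).
\]
Fix $x$, and put $U_i:=x+rb^{-i}(-1,1)^d$ and $m_i:=\nu(U_i)^q$. The sequence $m_i$ is nonincreasing, and $m_0\le C\theta^q$. Since $b^{J+j}Q_n(x)\subset U_{n-J-j}$, we have
\[
\nu^*(Q_n(x))^q-\nu(Q_n(x))^q\le\sum_{j=0}^{n-J}2^{-jq}\bigl[(m_{n-J-j}-m_n)+(m_n-\nu(Q_n(x))^q)\bigr].
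\]
For fixed $j$, the first differences add up over $n$ to at most $(J+j)m_0$. The shifts for which $U_{n+i}\not\subset Q_n(x)$ have measure at most $2db^{-i}$. Therefore
\[
\int\bigl(m_n-\nu(Q_n(x))^q\bigr)\,dy\le\sum_{i\ge0}2db^{-i}(m_{n+i}-m_{n+i+1}),
\]
and these terms add up over $n$ to at most $Cm_0$. Summing over $j$ and integrating in $x$ concludes the proof.
\end{proof}

The next lemma shows that a small part of an annulus may be disregarded.

\begin{lemma}\label{edge}
Let $\eta\in(0,1)$.

{\rm(i)} There is $b_0$, and for every $b\ge b_0$ there is $\e>0$, such that
\[
\varphi_Q(u_{Q^+}-u_Q)\le E_f(u,D)+\eta\int_D(M|\nabla u|)^d\,dx
\]
for every Lipschitz function $u$ and every measurable $D\subset A_Q$ with $|A_Q\setminus D|\le\e|bQ|$.

{\rm(ii)} For every $b$ there is $T$ with the following property. For all $Q$ and $z$ there is a Lipschitz function $v$ with $v=0$ on $3Q$, $v=z$ outside $bQ$, $|\nabla v|\le T|z|/\ell(Q)$ and $E_f(v)\le(1+\eta)\varphi_Q(z)$.

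The numbers $b_0,\e,T$ do not depend on $f$ or on the grid.
\end{lemma}

\begin{proof}
By scaling, $\ell(Q)=1$.

(i) Fix $N\ge3$, let $b\ge3\cdot4^N$, and put $\e:=(N2^{Nd}b^d)^{-1}$, $h:=M|\nabla u|$ and $H:=\int_Dh^d\,dx$. We may assume $H>0$, since otherwise $u$ is constant. Recall that, for every cube $S$ and every $x\in S$,
\begin{equation}\label{pointwise}
\frac1{|S|}\int_S|u-u(x)|\le C\ell(S)h(x).
\end{equation}
By \eqref{pig1} with $t_0=H^{1/d}$, there is $t\ge t_0$ such that $Z:=D\cap\{h\le t\}$ satisfies $t^d|A_Q\setminus Z|\le3H/N$. In particular $|A_Q\setminus Z|\le1$. By \eqref{pointwise}, $u|_Z$ has a $Ct$-Lipschitz extension $w$, and
\[
E_f(w,A_Q)\le E_f(u,D)+CH/N\le CH .
\]
For $1\le i\le N$ consider the disjoint shells
\[
I_i:=(3\cdot2^i)Q\setminus\overline{(3\cdot2^{i-1})Q},\qquad O_i:=(2^{1-i}b)Q\setminus\overline{(2^{-i}b)Q}.
\]
Choose $I_i$ and $O_j$ on which $\int|\nabla w|^d\le CH/N$. On each of them, join $w$ to its mean by a cut-off function. The scaled Poincar\'e inequality gives
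\[
\varphi_Q(w_{O_j}-w_{I_i})\le E_f(u,D)+CH/N .
\]
The means of $w$ on consecutive shells differ by at most $CH^{1/d}$. Moreover, $Z$ fills at least half of $I_1$ and of $O_1$. Averaging \eqref{pointwise} over $Z\cap I_1$ with $S=6Q$, and over $Z\cap O_1$ with $S=2bQ$, we obtain
\[
|w_{I_1}-u_Q|+|w_{O_1}-u_{Q^+}|\le CH^{1/d}.
\]
Thus $w_{O_j}-w_{I_i}$ differs from $u_{Q^+}-u_Q$ by at most $CNH^{1/d}$. By \eqref{bounds} with parameter $1/N$,
\[
\varphi_Q(u_{Q^+}-u_Q)\le E_f(u,D)+C\bigl(N^{-1}+N^{2d-1}c_b\bigr)H .
\]
Choose first $N$ and then $b_0$ large.

(ii) We may assume $|z|=1$. Let $v_0$ be admissible for $\varphi_Q(z)$, with $E_f(v_0)\le(1+\eta/2)\varphi_Q(z)$. Let $\zeta$ be a fixed Lipschitz function equal to $0$ on $3Q$ and to $1$ outside $bQ$, and put $w:=v_0-\zeta z$. By \eqref{pig1} there is $t\in[1,2^N]$ with $t^d|\{M|\nabla w|>t\}|\le C_b/N$. With $w_t$ given by (A), the function $v:=\zeta z+w_t$ satisfies $|\nabla v|\le C_b2^N$ and $E_f(v)\le E_f(v_0)+C_b/N$. Since $\varphi_Q(z)\ge\alpha c_b$, it suffices to take $N$ large.
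\end{proof}

\subsection{Lower bound}

Bad cubes are handled by estimates with non-sharp constants. The first one below is a form of Wolff's inequality \cite{HW}; the summation argument is that of \cite{COV}. We say that $u$ \emph{vanishes near} $K$ if $u=0$ within some positive distance from $K$.

\begin{lemma}\label{wolff}
Let $R$ be a cube of the grid and let $u$ be Lipschitz.

{\rm(i)} For every finite measure $\nu$ and every collection $\mathcal B$ of cubes $Q\subsetneq R$,
\[
\sum_{Q\in\mathcal B}\nu(Q)|u_{Q^+}-u_Q|\le C_b\|\nabla u\|_{L^d(R)}\Bigl(\sum_{Q\in\mathcal B}\nu(Q)\nu(Q^+)^q\Bigr)^{1/d'} .
\]

{\rm(ii)} If $u$ vanishes near $K$, then $\kappa_R|u_R|^d\le C_b\int_R|\nabla u|^d\,dx$.

{\rm(iii)} There is $c=c(d,m)>0$ such that, if in addition $|u_R|\le2\tau$ and $\|\nabla u\|_{L^d(R)}\le c\tau$, then $\kappa_R|u_R|^d\le C_b\int_{R\cap\{|u|<5\tau\}}|\nabla u|^d\,dx$.
\end{lemma}

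\begin{proof}
(i) We may assume that $\mathcal B$ is finite. Put $h_Q:=\nu(Q)\ell(Q)^{1-d}\mathbf 1_{Q^+}$ and $h:=\sum_{\mathcal B}h_Q$. By Poincar\'e's inequality the left-hand side is at most $C_b\int_Rh|\nabla u|$. Telescoping over the generations gives
\[
h^{d'}\le d'\sum_{Q\in\mathcal B}h_Q\Bigl(\sum_{\ell(Q')\le\ell(Q)}h_{Q'}\Bigr)^q .
\]
The mean of the inner sum over $Q^+$ is at most $2\nu(Q^+)\ell(Q)^{1-d}$. As $q\le1$, Jensen's inequality yields $\int h^{d'}\le C_b\sum_{\mathcal B}\nu(Q)\nu(Q^+)^q$. We conclude by H\"older's inequality.

(ii) Take $n$ so large that $u=0$ on the cubes of generation $n$ in $R$ that meet $K$. Call these cubes leaves. Minimize $\sum|a_Q|^d$ among the real families supported on the cubes $Q\subsetneq R$ of generation at most $n$, under the constraint $Ia\ge1$ on the leaves. The minimum $\sigma$ is at most $b^d$. Truncating the partial sums of $a$ at $1$ shows that $\kappa_R\le c_b\sigma$.

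The Lagrange multipliers define a measure $\nu$, carried by the leaves, such that $a_Q=\nu(Q)^q$ and $\nu(R)=\sum\nu(Q)^{d'}=\sigma$. Consequently
\[
\sigma u_R=\sum_Q\nu(Q)(u_{Q^+}-u_Q),\qquad \sum_Q\nu(Q)\nu(Q^+)^q\le\sigma^{d'}+\sigma\le C_b\sigma .
\]
By (i), $\sigma|u_R|\le C_b\|\nabla u\|_{L^d(R)}\sigma^{1/d'}$, which is the claim.

(iii) Let $v:=\min\{|u|,5\tau\}$ and $A:=R\cap\{|u|>5\tau\}$. If $c$ is small, the mean of $|u|$ on $R$ is at most $5\tau/2$, so $|A|\le|R|/2$. The Sobolev--Poincar\'e inequality in $W^{1,1}$ gives, for $c$ small,
\[
\int_R(|u|-v)\le C|A|^{1/d}\int_A|\nabla u|\le C|A|\,\|\nabla u\|_{L^d(R)}\le5\tau|A|\le\int_Rv .
\]
Hence $|u_R|\le2v_R$, and we apply (ii) to $v$.
\end{proof}

\begin{proposition}\label{lower}
For every $\eta\in(0,1)$ there is $b_0$, and for all $b\ge b_0$ and $\tau>0$ there is $\theta>0$, such that the following holds for all $f\in\mathcal F$, $r>0$ and closed $K$. Let $u$ be Lipschitz and vanish near $K$, with $\nabla u\in L^d$ and $\int_S|\nabla u|^d\le\theta$ for every $r$-cube $S$. Then
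\[
\int\sum_P\Psi_P(u_P)\,dy\le\sup_DE_f(u,D)+\eta\int|\nabla u|^d\,dx+C_b\int_{\{|u|<5\tau\}}|\nabla u|^d\,dx .
\]
The supremum is over the measurable sets $D$ with $|D\cap S|\le\eta|S|$ for every $r$-cube $S$.
\end{proposition}

\begin{proof}
Take $b_0$ and $\e$ from Lemma \ref{edge}(i), applied with a small multiple of $\eta$. Use Lemma \ref{good} with $\nu:=|\nabla u|^d\,dx$ and with $J$ such that $C2^{-J}\le\min\{\e,\eta\}$. Put $g_Q:=u_{Q^+}-u_Q$ if $Q$ is good, and $g_Q:=0$ otherwise. The sets $D_Q$ are disjoint, so the maximal inequality gives
\begin{equation}\label{goodsum}
\sum_Q\varphi_Q(g_Q)\le E_f(u,\Sigma)+\frac\eta2\int|\nabla u|^d\,dx .
\end{equation}
The set $\Sigma$ is admissible in the supremum.

Choose $\theta$ so small that $\theta^{1/d}\le c\tau$ and that $|u_{Q^+}-u_Q|\le\tau/4$ for all $Q$. For $R$ contained in a root $P$, let $z_R:=u_P-\sum_{R\subset Q\subsetneq P}g_Q$. Then
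\begin{equation}\label{drift}
z_R-u_R=\sum_{R\subset Q\subsetneq P,\ Q\text{ bad}}(u_{Q^+}-u_Q).
\end{equation}
Call \emph{stopping cubes} the maximal cubes $R$ that meet $K$ and satisfy
\[
|u_R|\le2\tau\qquad\text{or}\qquad|z_R-u_R|>\tau .
\]
They are disjoint. Since $u$ vanishes near $K$, they cover $K$ and each root contains finitely many of them. If a stopping cube $R$ is not a root, its parent satisfies neither condition, so $|u_R|\ge7\tau/4$ and $|z_R-u_R|\le5\tau/4$. In all cases $|z_R|\le2|u_R|$.

Keep $g_Q$ on the cubes that contain a stopping cube. Inside each stopping cube $R$, use an almost optimal family for $\Psi_R(z_R)$. With \eqref{bounds}, this shows that
\[
\sum_P\Psi_P(u_P)\le\sum_Q\varphi_Q(g_Q)+C\sum_{R\text{ stopping}}\kappa_R|u_R|^d .
\]
By Lemma \ref{wolff}(iii), the stopping cubes with $|u_R|\le2\tau$ contribute at most $C_b\int_{\{|u|<5\tau\}}|\nabla u|^d$. By Lemma \ref{wolff}(ii), \eqref{drift} and Lemma \ref{wolff}(i), the others contribute at most
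\[
\frac{C_b}\tau\sum_R\nu(R)|z_R-u_R|\le\frac{C_b}\tau\sum_{Q\text{ bad}}\nu(Q)|u_{Q^+}-u_Q|\le\frac{C_b}\tau\|\nabla u\|_{L^d}\,\Delta^{1/d'} .
\]
By Lemma \ref{good}(iii), the integral in $y$ of the last term is at most $C_b\tau^{-1}J\theta^{1/d}\int|\nabla u|^d$. Take $\theta$ small and use \eqref{goodsum}.
\end{proof}

\subsection{Construction of optimal functions}

We first turn a family into a function, up to an error that is small with respect to a given measure.

\begin{proposition}\label{upper}
For all $\eta\in(0,1)$ and $b$ there is $\theta>0$ such that the following holds for all $f\in\mathcal F$ and $r>0$. Let $\nu$ be a finite measure with $\nu(S)\le\theta$ for every $r$-cube $S$. There is a set of shifts $Y$, with $|Y|\ge1-\eta$, such that for every $y\in Y$ and every family $g$ there is a compactly supported Lipschitz function $V$ satisfying

{\rm(i)} $E_f(V)\le(1+\eta)\E(g)$;

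{\rm(ii)} $V=0$ at distance greater than $\eta r$ from $\operatorname{supp}\nu$, and $|\{V\ne0\}\cap S|\le\eta|S|$ for every $r$-cube $S$;

{\rm(iii)} $\int|V+Ig|\,d\nu\le\eta\,\E(g)^{1/d}\nu(\R^d)^{1/d'}$.
\end{proposition}

\begin{proof}
Let $v_Q$ be given by Lemma \ref{edge}(ii) for $z=g_Q$, with parameter $\eta/4$. For $J$ to be chosen, define
\[
V:=\sum_{Q\text{ good}}(v_Q-g_Q).
\]
The summand equals $-g_Q$ on $Q$, vanishes outside $bQ$, and is bounded by $C_bT|g_Q|$. Good cubes have positive measure $\nu$, so (ii) holds for large $J$ by Lemma \ref{good}(ii). Put $\|g\|:=(\sum|g_Q|^d)^{1/d}\le C_b\E(g)^{1/d}$.

Let $h:=\sum_{\rm good}|\nabla v_Q|\mathbf 1_{A_Q\setminus D_Q}$. The sets $D_Q$ are disjoint, so \eqref{young} gives
\[
E_f(V)\le(1+\eta/4)^2\E(g)+C\eta^{1-d}\int h^d\,dx .
\]
Fix $s\in(1,d')$ and $\zeta\ge0$ with $\|\zeta\|_{L^{d'}}=1$. For large $J$ we have $|bQ|\le2|D_Q|$. H\"older's inequality, Lemma \ref{good}(i) and the maximal inequality yield
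\begin{align*}
\int h\zeta\,dx&\le C_bT2^{-J(1-1/s)}\sum_{Q\text{ good}}|g_Q|\,|bQ|^{1/d'}\Bigl(\frac1{|bQ|}\int_{bQ}\zeta^s\Bigr)^{1/s}\\
&\le C_bT2^{-J(1-1/s)}\|g\|\Bigl(\sum_{Q\text{ good}}\int_{D_Q}(M\zeta^s)^{d'/s}\Bigr)^{1/d'}\le C_bT2^{-J(1-1/s)}\|g\| .
\end{align*}
By duality, (i) holds for $J$ large, depending only on $\eta$ and $b$. Fix such a $J$.

Next,
\[
\int|V+Ig|\,d\nu\le\sum_{Q\text{ bad}}|g_Q|\nu(Q)+C_bT\sum_{Q\text{ good}}|g_Q|\,\nu(bQ\setminus Q).
\]
By Lemma \ref{good}(i), for good $Q$ the set $bQ\setminus Q$ is covered by at most $C_b$ bad cubes of the same generation. Each bad cube is used at most $C_b$ times. So the right-hand side is at most $C_b(1+T)\|g\|\Delta^{1/d'}$. By Lemma \ref{good}(iii), $\Delta\le CJ\theta^q\nu(\R^d)/\eta$ on a set $Y$ with $|Y|\ge1-\eta$. This gives (iii) for small $\theta$.
\end{proof}

The error is removed by choosing an equilibrium measure for $\nu$. Let $B$ be open and bounded, and let $K\subset B$ be compact. Let $w$ minimize $\int_B(|\nabla w|^d+|w|^d)$ among the functions of $W_0^{1,d}(B)$ with $w\ge1$ q.e.\ on $K$. It is classical (see \cite{HKM}) that $0\le w\le1$ and that
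\begin{equation}\label{equil}
\int_B\bigl(|\nabla w|^{d-2}\nabla w\cdot\nabla\zeta+w^{d-1}\zeta\bigr)\,dx=\int\zeta\,d\nu\qquad\text{for all }\zeta\in W^{1,d}_0(B).
\end{equation}
Here $\nu\ge0$ is carried by $K$ and vanishes on sets of zero capacity. We call $\nu$ the \emph{equilibrium measure} of $K$ in $B$. Its mass is the minimum value above, and by H\"older's inequality
\begin{equation}\label{dual}
\int|\zeta|\,d\nu\le\nu(K)^{1/d'}\|\zeta\|_{W^{1,d}}\qquad\text{for all }\zeta\in W^{1,d}_0(B).
\end{equation}

\begin{lemma}\label{repair}
For every $\eta\in(0,1)$ there is $\Lambda(\eta)\ge1$, independent of $f,B,K$, with the following property. Let $|z|\le1$ and $v\in z+W^{1,d}_0(B;\R^m)$. There is $\tilde v\in z+W^{1,d}_0(B;\R^m)$, vanishing q.e.\ on $K$, such that both
\[
E_f(\tilde v)-E_f(v)\qquad\text{and}\qquad\int_{B\cap\{|v|\le1/\eta\}}|\tilde v-v|^d\,dx
\]
are at most $\eta E_f(v)+\Lambda(\eta)\int|v|\,d\nu$.
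\end{lemma}

\begin{proof}
Let $N\ge3$. By \eqref{pig2} there is $s\in[1/\eta,2^N/\eta]$ such that $v':=T_s(v)$ satisfies $E_f(v')\le(1+C/N)E_f(v)$. Moreover $|v'|\le\min\{|v|,2s\}$, and $v'=v$ where $|v|\le1/\eta$.

Put $\tau:=4^{-N}$, $p:=1-w+\tau$ and $\Theta:=p^{1-d}-(1+\tau)^{1-d}$. Test \eqref{equil} with $|v'|^d\Theta$. Since $0\le\Theta\le p^{1-d}\le\tau^{1-d}$ and $\nabla\Theta=(d-1)p^{-d}\nabla w$, Young's inequality gives the Hardy inequality
\[
\int_B|v'|^d\Bigl(\frac{|\nabla w|^d}{p^d}+w^{d-1}\Theta\Bigr)dx\le CH,\qquad H:=\int_B|\nabla v'|^d\,dx+\tau^{1-d}\int|v'|^d\,d\nu .
\]
Hence there is $i\in\{N+1,\dots,2N\}$ such that, on $X:=\{2^{-i}<1-w<2^{1-i}\}$,
\[
\int_X\bigl(|\nabla v'|^d+|v'|^d|\nabla w|^dp^{-d}\bigr)\,dx\le CH/N .
\]
Set $\tilde v:=\chi(2^i(1-w))\,v'$. It vanishes q.e.\ on $K$ and has the same boundary values as $v$. On $X$ we have $2^i\le3/p$, so $E_f(\tilde v)\le E_f(v')+CH/N$. Where $\tilde v\ne v'$ we have $1-w<2^{-N}$, and thus $w^{d-1}\Theta\ge2^{N}/C$. It follows that $\int|\tilde v-v'|^d\le C2^{-N}H$. Finally,
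\[
H\le CE_f(v)+\tau^{1-d}(2s)^{d-1}\int|v|\,d\nu ,
\]
and it suffices to take $N$ large in terms of $\eta$.
\end{proof}

\subsection{Proof of the result about capacities}

\begin{proof}[Proof of Theorem \ref{thmcap}]
By scaling, $|z|=1$. Write $a:=\Cap_f(K,\Omega;z)$ and $a(y):=\sum_P\Psi_P(z)$, and let $\sigma>\Cap(K,\Omega)$ be small. Note that $a\le\beta\sigma$. It suffices to prove $\int|a(y)-a|\,dy\le C\eta\sigma$ for $\eta\in(0,1)$.

\smallbreak
\emph{Bound from below.} Take $b\ge b_0$ as in Proposition \ref{lower}. Choose $v\in z+C_c^\infty(\Omega;\R^m)$ vanishing near $K$, with $E_f(v)\le a+\eta\sigma$. Choose $s\in[2^{-N-1},1/2]$ as in \eqref{pig2}, and put $u:=L_s(v)$ and $\tau:=2^{-N}/5$. Then $u=z$ outside $\Omega$, and
\[
E_f(u)\le E_f(v)+C\sigma/N,\qquad\int_{\{|u|<5\tau\}}|\nabla u|^d\,dx\le C\sigma/N .
\]
Fix $N\ge C_b/\eta$. For small $\sigma$, Proposition \ref{lower} gives $\int\sum_P\Psi_P(u_P)\,dy\le a+C\eta\sigma$. Since $|u_P-z|\le C\sigma^{1/d}$, \eqref{bounds} gives $\Psi_P(z)\le(1+2\eta)\Psi_P(u_P)$ for small $\sigma$. Hence
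\begin{equation}\label{one}
\int a(y)\,dy\le a+C\eta\sigma .
\end{equation}

\emph{Bound from above.} Let $\nu$ be the equilibrium measure of $K$ in $\Omega$, so that $\nu(K)\le C\sigma$. For small $\sigma$ we may apply Proposition \ref{upper} with parameter $\min\{\eta/\Lambda(\eta),\frac12\operatorname{dist}(K_0,\partial\Omega)\}$. Let $y\in Y$, and let $g$ satisfy $Ig=z$ on $K$. Then $z+V=V+Ig$ on $K$, and Lemma \ref{repair} applied to $z+V$ gives
\[
a\le(1+\eta)^2\E(g)+C\eta\,\E(g)^{1/d}\sigma^{1/d'} .
\]
So $a-a(y)\le C\eta\sigma$ on $Y$, while $a-a(y)\le\beta\sigma$ everywhere. Thus $\int(a-a(y))_+\,dy\le C\eta\sigma$. Together with \eqref{one}, this proves the theorem.
\end{proof}

\section{Application to perforated domains}\label{secgamma}

Let $f_k\in\mathcal F$ and let $\Omega_k\subset\Omega$ be open. On $L^d(\Omega;\R^m)$ define
\[
F_k(u):=\begin{cases}\displaystyle\int_\Omega f_k(x,\nabla u)\,dx&\text{if }u\in W^{1,d}_0(\Omega_k;\R^m),\\[4pt]+\infty&\text{otherwise,}\end{cases}
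\]
and let $F_k^0$ be the same functional with $\Omega$ in place of $\Omega_k$. All $\Gamma$-limits are taken in $L^d$. Up to a subsequence, $(F_k)$ $\Gamma$-converges, and $(F_k^0)$ $\Gamma$-converges to a functional $F^0(u)=\int_\Omega f_0(x,\nabla u)\,dx$ on $W^{1,d}_0(\Omega;\R^m)$; see \cite{BD}.

Let $\Psi_P^k$ be defined by \eqref{rec} with $f=f_k$ and $K=\R^d\setminus\Omega_k$. For $u\in W^{1,d}_0(\Omega;\R^m)$ put
\[
\Nn_{b,r,k}(u):=\int\sum_P\Psi^k_P(u_P)\,dy,
\]
\[
G^+(u):=\limsup_{b\to\infty}\limsup_{r\to0}\limsup_{k\to\infty}\Nn_{b,r,k}(u),\qquad
G^-(u):=\liminf_{b\to\infty}\liminf_{r\to0}\liminf_{k\to\infty}\Nn_{b,r,k}(u).
\]
The parameter $r$ may be restricted to any prescribed vanishing sequence. The iterated limit in the Introduction stands for the common value of $G^+$ and $G^-$.

\begin{theorem}\label{thmgamma}
Assume that $F_k^0$ $\Gamma$-converges to $F^0$.

{\rm(i)} The sequence $(F_k)$ $\Gamma$-converges if and only if $G^+=G^-$. If $G$ denotes this common value, the $\Gamma$-limit is $F^0+G$ on $W^{1,d}_0(\Omega;\R^m)$ and $+\infty$ elsewhere.

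{\rm(ii)} In this case, let $\mu$ be a measure given by {\rm(C)}. There is a Borel function $\varphi:\Omega\times\R^m\to[0,+\infty)$, convex in the second variable, such that $\alpha|z|^d\le\varphi(x,z)\le\beta|z|^d$ and
\[
G(u)=\int_\Omega\varphi(x,u)\,d\mu\qquad\text{for every }u\in W^{1,d}_0(\Omega;\R^m).
\]
\end{theorem}

Suppose that $F_k$ $\Gamma$-converges to $F$. We shall prove that
\begin{equation}\label{goal}
F^0+G^+\le F\le F^0+G^- .
\end{equation}
This implies (i). Indeed, if $G^+=G^-$, then \eqref{goal} shows that every $\Gamma$-convergent subsequence has limit $F^0+G$.

\subsection{Some auxiliary results on recovery sequences}

Let $F(u)<+\infty$ and let $(u_k)$ be a recovery sequence. By density we may take $u_k\in C_c^\infty(\Omega_k;\R^m)$. By (P1), $u_k\rightharpoonup u$ in $W^{1,d}_0(\Omega;\R^m)$.

\begin{lemma}\label{recovery}
The following hold, where $S$ ranges over the $r$-cubes:

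{\rm(i)} $\displaystyle\lim_{\tau\to0}\limsup_k\int_{\{|u_k|<\tau\}}|\nabla u_k|^d\,dx=0$;

{\rm(ii)} $\displaystyle\lim_{r\to0}\limsup_k\,\sup_S\int_S|\nabla u_k|^d\,dx=0$;

{\rm(iii)} $\displaystyle\lim_{\eta\to0}\limsup_k\sup_{|D|\le\eta}E_{f_k}(u_k,D)\le F(u)-F^0(u)$.
\end{lemma}

\begin{proof}
We argue by contradiction and do not relabel subsequences.

(i) Suppose that $\int_{\{|u_k|<\tau_k\}}|\nabla u_k|^d\ge a>0$ with $\tau_k\to0$. Take $N_k\to\infty$ with $2^{N_k}\tau_k\to0$, and $s_k\in[\tau_k,2^{N_k}\tau_k]$ as in \eqref{pig2}. Then $L_{s_k}(u_k)\to u$ and
\[
F_k(L_{s_k}(u_k))\le F_k(u_k)-\alpha a+C N_k^{-1}F_k(u_k).
\]
This contradicts the liminf inequality for $F$.

(ii) If (ii) fails, a weak$^*$ limit $\sigma$ of the measures $|\nabla u_k|^d\,dx$ has an atom, say at $0$. For small $\rho$ let $A_\rho:=\{\rho\le|x|\le\sqrt\rho\}$. Let $\zeta_\rho$ equal $2-2\log|x|/\log\rho$ on $A_\rho$, $0$ inside and $1$ outside. The liminf inequality for $\zeta_\rho u_k$ gives
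\[
F(\zeta_\rho u)\le F(u)-\alpha\sigma(\{0\})+C\sigma(A_\rho)+C\int_{A_\rho}\frac{|u|^d}{|x|^d\,|\log|x||^d}\,dx .
\]
The last integrand is integrable near $0$, by the critical Hardy inequality in $W^{1,d}$. Letting $\rho\to0$ contradicts the lower semicontinuity of $F$.

(iii) Let $|D_k|\to0$, and let $e_k$ be given by (B). By equi-integrability,
\begin{equation}\label{bulk}
F^0(u)\le\liminf_kE_{f_k}(e_k)\le\liminf_kE_{f_k}(u_k,\Omega\setminus D_k).
\end{equation}
Since $E_{f_k}(u_k)\to F(u)$, no subsequence can violate (iii).
\end{proof}

\subsection{Liminf inequality}

We prove $F^0(u)+G^+(u)\le F(u)$, assuming as we may that $F(u)<+\infty$. Fix $\eta$, $b\ge b_0$ and $\tau$ as in Proposition \ref{lower}. By Lemma \ref{recovery}(ii), the proposition applies to $u_k$ when $r$ is small and then $k$ is large. For $r\le1$, the sets $D$ appearing there satisfy $|D\cap\Omega|\le C\eta$.

For fixed $b$ and $r$, we have $(u_k)_P\to u_P$ uniformly in $P$ and $y$, and $\kappa_P\le C_b$. So \eqref{bounds} gives $\Nn_{b,r,k}(u_k)-\Nn_{b,r,k}(u)\to0$. Hence
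\begin{align*}
\limsup_{r\to0}\limsup_k\Nn_{b,r,k}(u)\le{}&\limsup_k\sup_{|D|\le C\eta}E_{f_k}(u_k,D)+C\eta F(u)\\
&+C_b\limsup_k\int_{\{|u_k|<5\tau\}}|\nabla u_k|^d\,dx .
\end{align*}
Let $\tau\to0$, then $b\to\infty$, then $\eta\to0$, and use Lemma \ref{recovery}(i) and (iii).

\subsection{Limsup inequality}

Let $B'$ be a ball containing $\overline\Omega$, and let $B$ be the concentric ball of double radius. Let $\nu_k$ be the equilibrium measure of $K_k:=\overline{B'}\setminus\Omega_k$ in $B$. The masses $\nu_k(K_k)$ are bounded. By \eqref{dual} and a cut-off,
\begin{equation}\label{dual2}
\int|\zeta|\,d\nu_k\le C\|\zeta\|_{W^{1,d}(\R^d)}\qquad\text{for all }\zeta\in W^{1,d}(\R^d).
\end{equation}
Points have zero $d$-capacity, so $\nu_k(S)\to0$ as $r\to0$, uniformly in $k$ and in the $r$-cube $S$.

Call a sequence $(b_j,r_j,k_j)$ \emph{admissible} if $b_j\to\infty$, $k_j\uparrow\infty$, $r_j\le1/j$, and
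\[
\nu_k(S)\le\min\{\theta_j,\,c_{b_j}/j\}\qquad\text{for all $k$ and all $r_j$-cubes $S$}.
\]
Here $\theta_j$ is given by Proposition \ref{upper} for $\eta=1/j$ and $b=b_j$. Let $Y_j$ be the set of shifts that the proposition associates with $\nu_{k_j}$. Once a shift $y_j$ is chosen, $\bar u_j$ denotes the function equal to $u_P$ on each root $P$.

\begin{lemma}\label{limsup}
Let $u\in W^{1,d}_0(\Omega;\R^m)$, let $(b_j,r_j,k_j)$ be admissible and let $y_j\in Y_j$. Let $g^j$ be families with $\int|\bar u_j-Ig^j|\,d\nu_{k_j}\to0$. Then $F(u)\le F^0(u)+\limsup_j\E(g^j)$.
\end{lemma}

\begin{proof}
We write $j$ for $k_j$ and assume that $\E(g^j)$ is bounded. By (B), along a subsequence there is a recovery sequence $e_j\rightharpoonup u$ for $F^0$ with $|\nabla e_j|^d$ equi-integrable. Let $V_j$ be given by Proposition \ref{upper}, and put $v_j:=e_j+V_j\in W^{1,d}_0(B;\R^m)$.

The sets $Z_j:=\{V_j\ne0\}$ have vanishing measure, so $v_j\to u$ in measure. By \eqref{young},
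\[
E_{f_j}(v_j)\le E_{f_j}(e_j)+(1+\eta)E_{f_j}(V_j)+C\eta^{1-d}\int_{Z_j}|\nabla e_j|^d\,dx
\]
for every $\eta\in(0,1)$. Thus $\limsup_jE_{f_j}(v_j)\le F^0(u)+\limsup_j\E(g^j)$.

We claim that $\int|v_j|\,d\nu_j\to0$. Write
\[
v_j=(e_j-u)+(u-\bar u_j)+(\bar u_j-Ig^j)+(Ig^j+V_j).
\]
The last two terms tend to $0$ in $L^1(\nu_j)$, by assumption and by Proposition \ref{upper}(iii).

For the first term, equi-integrability gives $(|e_j-u|-s)_+\to0$ strongly in $W^{1,d}$ for every $s>0$, and we use \eqref{dual2}.

The second term tends to $0$ uniformly if $u$ is smooth. In general, $|\bar u_j|$ is at most $2^d$ times the convolution of $|u|$ with the normalized characteristic function of $(-r_j,r_j)^d$. By \eqref{dual2}, $\int|\bar u_j|\,d\nu_j\le C\|u\|_{W^{1,d}}$, and the claim follows by density.

Apply Lemma \ref{repair} to $v_j$, with $z=0$ and with $\eta_j\to0$ so slowly that $\Lambda(\eta_j)\int|v_j|\,d\nu_j\to0$. The functions $\tilde v_j$ satisfy $E_{f_j}(\tilde v_j)\le E_{f_j}(v_j)+o(1)$. They converge to $u$ in measure and are bounded in $W_0^{1,d}(B;\R^m)$, so they converge in $L^d$. They vanish q.e.\ on $K_j$, so their restrictions to $\Omega$ belong to $W^{1,d}_0(\Omega_j;\R^m)$. We conclude by the liminf inequality for $F$.
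\end{proof}

Suppose now that $G^-(u)<+\infty$. A diagonal argument gives an admissible sequence with $\Nn_{b_j,r_j,k_j}(u)\to G^-(u)$. Since $|Y_j|\to1$, we can choose $y_j\in Y_j$ and families $g^j$ such that $Ig^j=\bar u_j$ outside $\Omega_{k_j}$ and $\limsup_j\E(g^j)\le G^-(u)$. Lemma \ref{limsup} gives $F(u)\le F^0(u)+G^-(u)$. This completes the proof of \eqref{goal} and of Theorem \ref{thmgamma}(i).

\subsection{Convexity and integral representation}

\emph{Step 1: $G$ is midpoint convex.} Let $G(u^0)$ and $G(u^1)$ be finite, and put $u:=(u^0+u^1)/2$. As above, choose an admissible sequence, shifts $y_j\in Y_j$ and families $g^0,g^1$ (we drop the index $j$) such that $Ig^i=\bar u^i$ outside $\Omega_{k_j}$ and
\[
\E(g^0)+\E(g^1)\le G(u^0)+G(u^1)+o(1).
\]
Let $g_Q$ equal $g^0_Q$ or $g^1_Q$ with probability $1/2$, independently for the different cubes. The expectation of $\E(g)$ is $(\E(g^0)+\E(g^1))/2$. Put $a_Q:=|g^1_Q-g^0_Q|$ and $\nu:=\nu_{k_j}$. By independence,
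\begin{equation}\label{coin}
\mathbb E\int|\bar u-Ig|\,d\nu\le\int\Bigl(\sum_{Q\ni x}a_Q^2\Bigr)^{1/2}d\nu\le\Bigl(\int\max_{Q\ni x}a_Q\,d\nu\Bigr)^{1/2}\Bigl(\int Ia\,d\nu\Bigr)^{1/2}.
\end{equation}
The sums $c_{b_j}\sum a_Q^d$ are bounded. By admissibility,
\[
\int\max_{Q\ni x}a_Q\,d\nu\le C\Bigl(\sum_Qa_Q^d\,\nu(Q)\Bigr)^{1/d}\to0 .
\]
Proposition \ref{upper}, applied to $a$ times a unit vector, and \eqref{dual2} show that $\int Ia\,d\nu$ is bounded. So \eqref{coin} tends to $0$. By Markov's inequality there are outcomes $g$ with
\[
\int|\bar u-Ig|\,d\nu\to0,\qquad\limsup\E(g)\le\tfrac12\bigl(G(u^0)+G(u^1)\bigr).
\]
Lemma \ref{limsup} gives $G(u)\le(G(u^0)+G(u^1))/2$.

\medbreak
\emph{Step 2: localization.} Pass to the subsequence given by (C). Part (i) of the theorem, in the model case, states that for every scalar $v\in W^{1,d}_0(\Omega)$ the iterated limit of $\int\sum_P\kappa_P|v_P|^d\,dy$ is $\int|v|^d\,d\mu$. By \eqref{bounds}, $G$ is finite exactly on $X:=W^{1,d}_0(\Omega;\R^m)\cap L^d_\mu$.

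Let $v\in W^{1,d}_0(\Omega)\cap L^d_\mu$, and let $\zeta\ge0$ be smooth on $\R^d$. Poincar\'e's inequality gives
\[
\sum_P\kappa_P|(v\zeta)_P-v_P\zeta_P|^d\le C_b\,r^d\|\nabla\zeta\|_{L^\infty(B)}^d\int|\nabla v|^d\,dx
\]
for small $r$. Apply the previous formula to $v\zeta$. It follows that the measures $\int\sum_P\kappa_P|v_P|^d\delta_{x_P}\,dy$ converge weakly$^*$ to $|v|^d\mu$ in the iterated limit.

Fix an ultrafilter on the triples $(b,r,k)$ that refines the filter of the iterated limit. For $u\in X$, let $\gamma_u$ be the weak$^*$ limit along it of the measures $\int\sum_P\Psi_P^k(u_P)\delta_{x_P}\,dy$. Its mass is $G(u)$. By \eqref{bounds}, applied componentwise,
\begin{equation}\label{meas}
\gamma_u\le(1+\eta)\gamma_{u'}+C\eta^{1-d}|u-u'|^d\mu\qquad\text{for all }u,u'\in X,\ \eta\in(0,1].
\end{equation}
Moreover $\alpha|vz|^d\mu\le\gamma_{vz}\le\beta|vz|^d\mu$ for scalar $v$ and $z\in\R^m$.

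\medbreak
\emph{Step 3: the density.} Choose a sequence $(v_i)$ that is dense in $W_0^{1,d}(\Omega)\cap L^d_\mu$ for the $W^{1,d}$ norm. Put $w:=\sum t_i\min\{|v_i|,1\}$, with $t_i>0$ so small that $w\in W_0^{1,d}(\Omega)\cap L^d_\mu$. The measure $\mu$ is $\sigma$-finite on $U:=\{w>0\}$, and every $u\in X$ vanishes q.e.\ outside $U$.

For $x\in U$ and $z\in\mathbb Q^m$, let $\varphi(x,w(x)z)$ be the density of $\gamma_{wz}$ with respect to $\mu$. By \eqref{meas}, for $\mu$-a.e.\ $x\in U$ this function extends continuously to $\R^m$, and it lies between $\alpha|\cdot|^d$ and $\beta|\cdot|^d$. At the remaining points put $\varphi(x,z):=\alpha|z|^d$.

Let $u\in X$. Compare $\gamma_u$ with each $\gamma_{wz}$ by \eqref{meas}, in both directions. Letting $w(x)z\to u(x)$ and then $\eta\to0$, we find that $\gamma_u$ has density $\varphi(x,u(x))$. Hence $G(u)=\int\varphi(x,u)\,d\mu$. If $u\notin X$, both sides are infinite.

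The functions $w\zeta$, with $\zeta\in C^\infty(\R^d;\R^m)$, belong to $X$. They are dense in $L^d_\mu(U;\R^m)$, because $w^d\mu$ is a finite measure. By Step 1 and continuity, $u\mapsto\int_U\varphi(x,u)\,d\mu$ is convex on $L^d_\mu(U;\R^m)$. Testing with the functions $z\mathbf 1_A$, for $z\in\mathbb Q^m$ and $\mu(A)<\infty$, shows that $\varphi(x,\cdot)$ is convex for $\mu$-a.e.\ $x$. After a modification on a null set, Theorem \ref{thmgamma} is proved.\qed

\begin{remark}\label{converse}
Let $f\in\mathcal F$ be quasiconvex, and let $\varphi$ be any convex function on $\R^m$ with $\alpha|z|^d\le\varphi(z)\le\beta|z|^d$. Then $\int f(x,\nabla u)\,dx+\int\varphi(u)\,dx$ occurs as a limit.

To see this, take $d_k\to0$ and define $L_k$ and $\e_k$ by $\mathcal H^{d-1}(\mathbb S^{d-1})L_k^{1-d}=d_k^d$ and $L_k=\log(d_k^2/\e_k)$. Remove the closed balls of radius $\e_k$ centred at the points $x_i\in d_k\mathbb Z^d$. For $x=x_i+\rho e$, with $|e|=1$ and $\e_k<\rho<d_k^2$, put
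\[
f_k(x,\xi):=(L_k\rho)^{-d}\varphi(L_k\rho\,\xi e)+\alpha(|\xi|^d-|\xi e|^d),
\]
and let $f_k:=f$ elsewhere. These integrands satisfy (P1), and (P2) with a larger $\beta'$.

Let $u_k\to u$ with bounded energy. By Jensen's inequality along rays, the energy of the $i$-th annulus is at least $d_k^d\varphi(z_i)$, where $z_i$ is the mean of $u_k$ on its outer sphere. This mean differs from the mean on the lattice cell by at most $C|\log d_k|$ times the $L^d$ norm of $\nabla u_k$ on the cell. The step function with values $z_i$ therefore tends to $u$ in $L^d$. The energy outside the annuli is estimated as in \eqref{bulk}. This gives the liminf inequality.

For $u\in C_c^\infty(\Omega;\R^m)$, make $u$ constant on the balls $B(x_i,d_k^2)$, keeping the gradient bounded, and multiply it by $\log(\rho/\e_k)/L_k$ in the annuli. This is a recovery sequence, and the general case follows by density.
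\end{remark}

\section{Application to random media}\label{secrandom}

Let $m=1$. Let $f(\omega,\cdot,\cdot)\in\mathcal F$ be a random integrand with $f(\omega,x,t\xi)=|t|^df(\omega,x,\xi)$. We assume that it is stationary with respect to a measurable ergodic action of $\R^d$, and we put $f_k:=f(\omega,x/\delta_k,\xi)$ with $\delta_k\to0$. By the stochastic homogenization theorem \cite{DMMo,MM}, there is a deterministic integrand $f_{\rm hom}(\xi)$ such that, almost surely, the energies with integrand $f(\omega,x/\delta,\xi)$ $\Gamma$-converge to the one with integrand $f_{\rm hom}$ as $\delta\to0$. The minima with Dirichlet data converge as well.

For an integrand $h\in\mathcal F$ with this homogeneity and independent of $x$, the limit
\[
\Phi(h):=\lim_{b\to\infty}(\log b)^{d-1}\Cap_h(\overline{3Q},bQ;1)
\]
exists by \cite[Lemma 1.1]{Bru} and by comparison of cubes with balls. The convergence is uniform in $h$. Indeed, these integrands form a compact set for uniform convergence on the unit sphere, and the quotient of two capacities lies between the extrema of the quotient of the integrands. Put $C_{\rm hom}:=\Phi(f_{\rm hom})$ and $\Phi_\omega(x):=\Phi(f(\omega,x,\cdot))$. Let $\widetilde\Nn_{b,r,k}$ be defined as $\Nn_{b,r,k}$, but with the explicit resistances
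\[
\tilde\varrho_Q:=\begin{cases}C_{\rm hom}^{-q}\log b&\text{if }\ell(Q)>\delta_k,\\[2pt]\Phi_\omega(x_Q/\delta_k)^{-q}\log b&\text{if }\ell(Q)\le\delta_k .\end{cases}
\]
We let $r$ range over $\{1,1/2,1/3,\dots\}$.

\begin{theorem}\label{thmrandom}
Let $\Omega_k\subset\Omega$ be arbitrary deterministic open sets. Every subsequence has a further subsequence along which, almost surely, Theorem \ref{thmgamma} holds with $f_0=f_{\rm hom}$ and with $\widetilde\Nn$ in place of $\Nn$.
\end{theorem}

\begin{proof}
Let $\hat\varrho_Q$ be the resistance of the annulus $A_Q$ for the integrand $f_{\rm hom}$ if $\ell(Q)>\delta_k$, and for $f(\omega,x_Q/\delta_k,\cdot)$ otherwise. Since $\hat\varrho_Q/\tilde\varrho_Q\to1$ uniformly as $b\to\infty$, we may work with $\hat\varrho$. Let $\widehat\Psi_P$ be the corresponding network energies. It suffices to show that, for fixed $b$ and $r$,
\begin{equation}\label{L1}
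\sup_{y,P}\ \mathbb E\,|\Psi_P^k(1)-\widehat\Psi_P^k(1)|\to0\qquad\text{as }k\to\infty .
\end{equation}
Indeed, along a diagonal subsequence we then have, almost surely, $\Nn_{b,r,k}(u)-\widehat\Nn_{b,r,k}(u)\to0$ for all $b$, $r$ and $u$.

By stationarity, $\mathbb E|\varrho_Q-\hat\varrho_Q|$ depends only on $t:=\ell(Q)/\delta_k$. It tends to $0$ as $t\to\infty$, by homogenization. It also tends to $0$ as $t\to0$. To see this, note that $\mathbb E\sup_{|\xi|=1}|f(\omega,x,\xi)-f(\omega,0,\xi)|\to0$ as $x\to0$, by continuity of translations in $L^1$ and (P2). Then use the Lipschitz competitors of Lemma \ref{edge}(ii). Consequently
\[
\e(H):=\sup_{t\notin[1/H,H]}\mathbb E|\varrho_Q-\hat\varrho_Q|\to0\qquad\text{as }H\to\infty .
\]

We now compare networks of finite depth, with bounds independent of the depth. Only cubes meeting the holes are considered. With the notation of \eqref{recscalar}, put $\Ss_Q:=\varrho_Q+\Rr_Q$. The optimal potential $W$, the current $\gamma$ and the energy $e$ of an edge are
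\[
W_P=1,\qquad W_Q=W_{Q^+}\frac{\Rr_Q}{\Ss_Q},\qquad\gamma_Q=\Bigl(\frac{W_{Q^+}}{\Ss_Q}\Bigr)^{d-1},\qquad e_Q=\varrho_Q\gamma_Q^{d'} .
\]
The current through a cube is the sum of the currents through its children, and the total current is $\Psi_P(1)\le C_b$. The energy of the edge $Q$ together with all its descendants is $W_{Q^+}\gamma_Q$. So, for $\tau\in(0,1)$, the edges with $W_{Q^+}<\tau$ have total energy at most $C_b\tau$.

Mark the model network, which is deterministic, by the superscript $0$. There is a constant $A\ge1$ such that the ratios $\varrho/\varrho^0$, $\Rr/\Rr^0$ and $\Ss/\Ss^0$ lie in $[1/A,A]$. Hence $1+\varrho^0/\Rr^0\le(1+\varrho/\Rr)^{A^2}$, and so $W^0\ge W^{A^2}$. It follows that $e_Q\le A^{d+1}\tau^{-dA^2}e_Q^0$ whenever $W_{Q^+}\ge\tau$. Using the optimal family of one network in the other, and then exchanging their roles, we obtain
\[
|\Psi_P(1)-\widehat\Psi_P(1)|\le C_b\tau+C_b\tau^{-dA^2}\sum_Q|\varrho_Q-\hat\varrho_Q|\,e^0_Q .
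\]
The potential drops by $\varrho^0(\gamma_Q^0)^q$ across the edge $Q$, and the currents decrease along each branch. Thus $\varrho^0(\gamma^0_Q)^q\le1/n$ in generation $n$, and the energies $e_Q^0$ of that generation add up to at most $C_b/n$.

For fixed $H$, the number of generations with $t\in[1/H,H]$ is bounded, and their indices diverge as $k\to\infty$. So the upper limit in \eqref{L1} is at most $C_b\tau+C_b\tau^{-dA^2}\e(H)$. Let $H\to\infty$ and then $\tau\to0$.
\end{proof}

\begin{example}
Assume that $f$ has a finite range of dependence. Let $0<s<\lambda<1$, $\e_k\to0$, $\delta_k:=\e_k^\lambda$, $L:=|\log\e_k|$ and $d_k:=L^{(1-d)/d}$. Fix distinct points $p_1,\dots,p_N\in\R^d$. Remove from $\Omega$ the closed balls of radius $\e_k$ centred at $d_ki+\e_k^sp_j$, for $i\in\mathbb Z^d$ and $1\le j\le N$. Then, almost surely along subsequences as above,
\[
\Gamma\text{-}\lim_kF_k(u)=\int_\Omega f_{\rm hom}(\nabla u)\,dx+\mathbb E[X^{1-d}]\int_\Omega|u|^d\,dx,
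\]
where $\Phi_1,\dots,\Phi_N$ are independent copies of $\Phi_\omega(0)$ and
\[
X:=sC_{\rm hom}^{-q}+\Bigl(\sum_{j=1}^N\bigl[(\lambda-s)C_{\rm hom}^{-q}+(1-\lambda)\Phi_j^{-q}\bigr]^{1-d}\Bigr)^{-q}.
\]
For $N=1$ the coefficient is the expectation of \eqref{brusca}. For $N\ge2$ it records the scale at which each cluster splits.

To prove the formula, fix $b$, $r$ and a root $P\subset\Omega$. Consider the generation with side in $(d_k/2b,d_k/2]$, and call its cubes \emph{cells}. Each cell meets at most one cluster. Except for shifts of measure $O(1/L)$, a given cluster lies in one cube down to the side $L\e_k^s$, and each of its balls lies in one cube down to the side $L\e_k$. Different balls meet different cubes below the side $\e_k^s/L$. The generations between $L\e_k^s$ and $\e_k^s/L$, and those below $L\e_k$, change the resistance by $O(\log L)$.

By \eqref{recscalar} and the continuity of $\Phi_\omega(x)$ in probability, the resistance of the cell is then $L(X_i+o(1))$ in probability. The $X_i$ are independent copies of $X$ for large $k$. For every shift, the resistance of a cell that meets a cluster is at least $L/C_{b,N}$, since the cluster meets at most $2^dN$ cubes in each generation of side at least $2\e_k$. Each cluster also has a cell of resistance at most $C_bL$.

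Let $\Rr_*$ be the resistance of the cells of $P$ connected in parallel. As $L^{1-d}=d_k^d$, the law of large numbers gives $\Rr_*^{1-d}\to r^d\,\mathbb E[X^{1-d}]$ in $L^1(d\omega\,dy)$. Send a unit current through the cells in proportion to their conductances. The current through an earlier cube $Q$ is at most $C_{b,N}(\ell(Q)/r)^d$. By Thomson's principle, $\Rr_*\le\Rr_P\le\Rr_*+C_{b,N}$. The last term is negligible as $r\to0$, because $\Rr_*$ is of order $r^{-dq}$.

By Theorem \ref{thmrandom}, every $\Gamma$-limit point of $(F_k)$ has the stated form on $C_c^\infty(\Omega)$. Lower semicontinuity then gives $G(u)\le\mathbb E[X^{1-d}]\int|u|^d\,dx$ on $W^{1,d}_0(\Omega)$. By \eqref{bounds}, $G$ is therefore continuous on that space, and the formula follows by density.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{AF} E. Acerbi, N. Fusco, An approximation lemma for $W^{1,p}$ functions, in \emph{Material Instabilities in Continuum Mechanics}, Oxford University Press, 1988.
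\bibitem{ABCDP} R. Alicandro, A. Braides, M. Cicalese, L. De Luca, A. Piatnitski, Topological singularities in periodic media: Ginzburg--Landau and core-radius approaches, \emph{Arch. Ration. Mech. Anal.} 243 (2022).
\bibitem{AB2} N. Ansini, A. Braides, Separation of scales and almost-periodic effects in the asymptotic behaviour of perforated periodic media, \emph{Acta Appl. Math.} 65 (2001).
\bibitem{AB} N. Ansini, A. Braides, Asymptotic analysis of periodically-perforated nonlinear media, \emph{J. Math. Pures Appl.} 81 (2002).
\bibitem{ARSW} N. Arcozzi, R. Rochberg, E. Sawyer, B. Wick, Potential theory on trees, graphs and Ahlfors regular metric spaces, arXiv:1010.4788.
\bibitem{BP} I. Benjamini, Y. Peres, Random walks on a tree and capacity in the interval, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 28 (1992).
\bibitem{BB} A. Braides, G. C. Brusca, Asymptotic behaviour of the capacity in two-dimensional heterogeneous media, \emph{Rend. Lincei Mat. Appl.} 34 (2023).
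\bibitem{BD} A. Braides, A. Defranceschi, \emph{Homogenization of Multiple Integrals}, Oxford University Press, 1998.
\bibitem{Bru} G. C. Brusca, Homogenization in perforated domains at the critical scale, preprint SISSA 02/2023/MATE, arXiv, April 2023.
\bibitem{BF} G. C. Brusca, G. Fusco, Emergence of a convex strange term via homogenization of non-local energies at the critical exponent, arXiv:2609.11371.
\bibitem{CJCD} C. Calvo Jurado, J. Casado D\'iaz, The limit of Dirichlet systems for variable monotone operators in general perforated domains, \emph{J. Math. Pures Appl.} 81 (2002).
\bibitem{CDG} J. Casado D\'iaz, A. Garroni, Asymptotic behaviour of nonlinear elliptic systems on varying domains, \emph{SIAM J. Math. Anal.} 31 (2000).
\bibitem{COV} C. Cascante, J. M. Ortega, I. E. Verbitsky, Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels, \emph{Indiana Univ. Math. J.} 53 (2004).
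\bibitem{CM} D. Cioranescu, F. Murat, Un terme \'etrange venu d'ailleurs, in \emph{Coll\`ege de France Seminar}, vols. II and III, Pitman, 1982.
\bibitem{DMD} G. Dal Maso, A. Defranceschi, Limits of nonlinear Dirichlet problems in varying domains, \emph{Manuscripta Math.} 61 (1988).
\bibitem{DMMo} G. Dal Maso, L. Modica, Nonlinear stochastic homogenization and ergodic theory, \emph{J. Reine Angew. Math.} 368 (1986).
\bibitem{DMM} G. Dal Maso, F. Murat, Asymptotic behaviour and correctors for Dirichlet problems in perforated domains with homogeneous monotone operators, \emph{Ann. Scuola Norm. Sup. Pisa} 24 (1997).
\bibitem{DMM2} G. Dal Maso, F. Murat, Asymptotic behaviour and correctors for linear Dirichlet problems with simultaneously varying operators and domains, arXiv:math/0205225.
\bibitem{DMS} L. Diening, J. M\'alek, M. Steinhauer, On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications, \emph{ESAIM Control Optim. Calc. Var.} 14 (2008).
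\bibitem{FMP} I. Fonseca, S. M\"uller, P. Pedregal, Analysis of concentration and oscillation effects generated by gradients, \emph{SIAM J. Math. Anal.} 29 (1998).
\bibitem{GHV} A. Giunti, R. H\"ofer, J. J. L. Vel\'azquez, Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes, \emph{Comm. Partial Differential Equations} 43 (2018).
\bibitem{GP} P. V. Gordon, Y. Peres, Homogenization for the $p$-Laplacian in a $d$-dimensional ball perforated along the unit sphere: the critical case $p=d$, arXiv:2607.18487.
\bibitem{HW} L. I. Hedberg, T. H. Wolff, Thin sets in nonlinear potential theory, \emph{Ann. Inst. Fourier} 33 (1983).
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.
\bibitem{MK} V. A. Marchenko, E. Ya. Khruslov, \emph{Boundary Value Problems in Domains with Fine-Grained Boundaries}, Naukova Dumka, 1974.
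\bibitem{MM} K. Messaoudi, G. Michaille, Stochastic homogenization of nonconvex integral functionals, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 28 (1994).
\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, The $Tb$-theorem on non-homogeneous spaces, \emph{Acta Math.} 190 (2003).
\bibitem{SZZ} L. Scardia, K. Zemas, C. I. Zeppieri, Homogenisation of nonlinear Dirichlet problems in randomly perforated domains under minimal assumptions on the size of perforations, arXiv:2307.11605.
\bibitem{Sig} L. Sigalotti, Asymptotic analysis of periodically-perforated nonlinear media at the critical exponent, \emph{Commun. Contemp. Math.} 11 (2009).
\end{thebibliography}

\end{document}
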